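\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}

\newcommand{\B}{\{0,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\up}{\mathrm{up}}
\newcommand{\down}{\mathrm{down}}

\title{Computing a one-way permutation with $O(\log\log n)$ negations,\\ and a weak one with a single negation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One-way functions, if they exist, can be computed by monotone circuits, but one-way permutations cannot. The number of negation gates that a one-way permutation on $n$ bits needs was known to lie between $1$ and $\lceil\log(n+1)\rceil$. Assuming only that one-way permutations exist, we construct a weak one-way permutation with a \emph{single} negation, which is optimal. We also show that two negations give a permutation that is hard to invert on a constant fraction of its inputs, and that $\log\log n+\omega(1)$ negations give a strong one-way permutation. The last bound also holds for pseudorandom generators of any polynomial stretch. Our strong permutation preserves Hamming weight, and we prove that every strong one-way permutation with this property needs an unbounded number of negations.
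\end{abstract}

\noindent\textbf{Keywords:} one-way permutations, negation complexity, monotone circuits.

\section{Introduction}

The number of negation gates in a circuit measures how far the circuit is from being monotone. By theorems of Markov~\cite{Mar} and Fischer~\cite{Fis}, a polynomial-size circuit on $n$ inputs never needs more than $\lceil\log(n+1)\rceil$ of them. Goldreich and Izsak~\cite{GI} asked which cryptographic primitives need none. They showed that one-way functions can be monotone and that pseudorandom generators cannot.

Guo, Malkin, Oliveira and Rosen~\cite{GMOR} began the quantitative study of this question. For some primitives they obtained nearly exact answers; for example, pseudorandom functions need $\log n-O(1)$ negations. For one-way permutations they proved that at least one negation is needed, because a monotone permutation of $\B^n$ only rearranges the coordinates. Guo and Komargodski~\cite{GK} gave a lower bound for the more restricted model of formulas. Miller, Scrivener, Stern and Venkitasubramaniam~\cite{MSSV} showed that one-way injections, whose output may be longer than their input, can be monotone.

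For permutations computed by circuits, these works leave the whole range from $1$ to $\lceil\log(n+1)\rceil$ open. In particular, they leave open whether a permutation with a single negation can be hard to invert. We are not aware of an earlier strong one-way permutation with $o(\log n)$ negations.

\subsection{Our results and techniques}

Assume that one-way permutations exist. We construct polynomial-size circuits for the following permutations of $\B^n$.
\begin{itemize}
\item With one negation, a permutation that is hard to invert on an $\Omega(1/\sqrt n)$ fraction of the inputs (Theorem~\ref{one.thm}). Hence the negation complexity of weak one-way permutations is exactly $1$.
\item With $t\ge2$ negations, a permutation that is hard to invert on all but a $(7/8)^{2^{t-1}-1}$ fraction of the inputs (Theorem~\ref{many.thm}). For $t=\log\log n+\omega(1)$ this is a strong one-way permutation.
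\end{itemize}
The second construction preserves Hamming weight. We show that no constant number of negations gives a strong one-way permutation of this kind (Theorem~\ref{lb.thm}). We do not determine the exact negation complexity of strong one-way permutations. Without a restriction on the weight, the lower bound for them remains $1$.

To see the difficulty, recall Berkowitz's observation~\cite{Ber} that negations are free on inputs of a fixed Hamming weight. The monotone one-way function of~\cite{GI} uses it to place a hard function on one layer of the cube. To stay monotone, such a function can output all zeros below the layer and all ones above it, but a permutation cannot. If we use the identity outside the layer, then we pay one negation for entering the layer and another for leaving it. Moreover, only an $O(1/\sqrt n)$ fraction of the inputs is hard.

To save the second negation, we use two layers and one extra input bit. The extra bit is flipped between the two layers, which costs one negation. This negation divides the cube into a lower part and an upper part, and we arrange for some points of the \emph{lower} layer to be maximal in the lower part and some points of the \emph{upper} layer to be minimal in the upper part. The images of the former can be raised, and those of the latter lowered, at no further cost. We can therefore exchange the two sets of points by any bijections that respect the order of the cube. We build such a bijection that is one-way, using the parenthesis matching of Greene and Kleitman~\cite{GrK}.

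To increase the fraction of hard inputs, we replace the layer by a set of constant measure. Following Benjamini, Schramm and Wilson~\cite{BSW}, we read the input as a random subgraph of a cyclic layered graph. With constant probability exactly one cycle of a prescribed form is present. On this event, a monotone circuit can compute the name of the cycle together with its bitwise negation, so it can apply any efficient function to the name. The symmetries of the graph act transitively on the cycles, and this lets us lift a permutation of the names to a permutation of the inputs. Finally, $r$ independent copies can share $O(\log r)$ negations.

\section{Preliminaries}

Circuits consist of binary AND and OR gates, constants, and negation gates. A circuit is \emph{monotone} if it has no negation gates. Adversaries are families of polynomial-size circuits, and a quantity is \emph{negligible} if it is $n^{-\omega(1)}$.

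\begin{definition}
A family of permutations $f:\B^n\to\B^n$ with polynomial-size circuits is \emph{$\delta$-one-way} if every adversary $A$ satisfies
\[
\Pr_x[A(f(x))=x]\le 1-\delta(n)+n^{-\omega(1)} .
\]
It is a \emph{weak} one-way permutation if this holds with $\delta\ge n^{-O(1)}$, and a \emph{strong} one if it holds with $\delta=1$.
\end{definition}

By Yao's amplification~\cite{Yao}, weak one-way permutations exist if and only if strong ones do. Throughout, $h$ is a strong one-way permutation. We always apply it to $n^{\Omega(1)}$ bits, so circuits of size polynomial in $n$ invert it with probability negligible in $n$.

We use the following standard facts.
\begin{description}
\item[(F1)] A circuit of size $S$ can be simulated by a monotone circuit of size $O(S)$ that receives the inputs and their negations. This follows from De Morgan's laws.
\item[(F2)] (Berkowitz~\cite{Ber}.) For every circuit of size $S$ on $n$ inputs and every $j$, some monotone circuit of size $O(S)+n^{O(1)}$ agrees with it on all inputs of weight $j$.
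\item[(F3)] (Fischer~\cite{Fis}.) The map $(z_1,\dots,z_m)\mapsto(\neg z_1,\dots,\neg z_m)$ has a circuit of size $m^{O(1)}$ with $\lceil\log(m+1)\rceil$ negations.
\item[(F4)] (Harris~\cite{Har}.) Any two up-sets $P,Q\subseteq\B^n$ satisfy $\mu(P\cap Q)\ge\mu(P)\mu(Q)$.
\end{description}

\noindent\textbf{Notations.}
Logarithms are in base $2$, $\mu$ is the uniform measure, $|x|$ is the Hamming weight, and $e_i$ is the $i$th unit vector. We order the cube coordinatewise. An \emph{up-set} is a set that is closed upwards. We write $T_j(x)$ for the indicator of $|x|\ge j$; it has polynomial-size monotone circuits. The operations $\wedge$ and $\vee$ act coordinatewise on strings, and a single bit is repeated to the required length.

\section{The Construction with One Negation}

Let $q=\lfloor(n-1)/4\rfloor$ and $\lambda=\lfloor\sqrt q\rfloor$. The input consists of a bit $z$, a string $x\in\B^{4q}$, and at most three further bits, which are copied to the output and which we ignore.

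Divide $x$ into $q$ blocks of four bits, and index the positions inside a block by pairs $(s,u)\in\B^2$. A block is \emph{light} if it has weight $1$ and \emph{heavy} if it has weight $3$. The \emph{content} of a light block is the position of its one, and the content of a heavy block is the position of its zero. A light block lies below a heavy block whenever their contents differ.

Read light blocks as opening parentheses and heavy blocks as closing parentheses, skip all other blocks, and match the parentheses in the usual way. The unmatched blocks, from left to right, are some heavy blocks followed by some light blocks. As in~\cite{GrK}, if we replace them by any other such sequence of the same length, then the set of unmatched blocks does not change. Indeed, the stretches between them are balanced and still cancel, and no unmatched light block precedes an unmatched heavy one.

For an integer $a$, which is chosen in Lemma~\ref{up.lem}, let $b=a+2\lambda$ and
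\begin{align*}
X&=\{x:\ |x|=a \text{ and $x$ has at least $\lambda$ unmatched light blocks}\},\\
Y&=\{x:\ |x|=b \text{ and $x$ has at least $\lambda$ unmatched heavy blocks}\}.
\end{align*}
The \emph{active} blocks of a string in $X$ are its first $\lambda$ unmatched light blocks. The active blocks of a string in $Y$ are its last $\lambda$ unmatched heavy blocks.

\begin{construction}\label{one.con}\rm
Let $g$ be a permutation of $\B^\lambda$. If the active blocks of $x\in X$ have contents $(s_1,u_1),\dots,(s_\lambda,u_\lambda)$, then $\up_g(x)$ is obtained by replacing the $i$th active block with the heavy block of content $(1-s_i,\,g(u)_i)$, for each $i$. Let $\down=(\up_{\rm id})^{-1}$, and define
\[
f(z,x)=
\begin{cases}
(1,\up_h(x)) & \text{if $z=1$ and $x\in X$},\\
(0,\down(x)) & \text{if $z=0$ and $x\in Y$},\\
(1-z,x) & \text{in all other cases with $a\le|x|\le b$},\\
(z,x) & \text{if $|x|<a$ or $|x|>b$}.
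\end{cases}
\]
\end{construction}

\begin{thm}\label{one.thm}
If one-way permutations exist, then there is an $\Omega(1/\sqrt n)$-one-way permutation that has polynomial-size circuits with a single negation.
\end{thm}

The following lemma collects the properties of $\up_g$ that we need. In particular, it shows that $\down$ is well defined.

\begin{lemma}\label{up.lem}
For every permutation $g$, the map $\up_g$ is a bijection from $X$ to $Y$, and $\up_g(x)\ge x$ for all $x\in X$. Moreover, for all sufficiently large $q$ we can choose $a$ so that $\mu(X)\ge1/(400\sqrt q)$.
\end{lemma}

\begin{proof}
Each active block gains weight $2$, so $|\up_g(x)|=b$. The old and new contents of an active block differ in their first bit, so $\up_g(x)\ge x$. The set of unmatched blocks is unchanged, and the modified blocks become the last $\lambda$ unmatched heavy blocks. Thus $\up_g(x)$ is in $Y$ and has the same active blocks as $x$.

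Conversely, let $y\in Y$ have active blocks with contents $(s'_i,u'_i)$. Replacing them by light blocks with contents $(1-s'_i,\,g^{-1}(u')_i)$ gives a string in $X$ with the same active blocks. This operation is the inverse of $\up_g$.

For a uniform $x$, let $D$ be the number of light blocks minus the number of heavy blocks. The number of unmatched light blocks is at least $D$. The variable $D$ is a sum of $q$ independent, identically distributed terms of mean $0$ and variance $1/2$. By the central limit theorem, $\Pr[D\ge\lambda]$ tends to the probability that a standard Gaussian exceeds $\sqrt2$, which is more than $0.07$. Since $|x|$ has mean $2q$ and variance $q$, Chebyshev's inequality shows that it deviates from $2q$ by more than $10\sqrt q$ with probability at most $0.01$. Hence, for large $q$, one of at most $21\sqrt q$ values of $a$ satisfies
\[
\mu(X)\ \ge\ \Pr[D\ge\lambda \text{ and } |x|=a]\ \ge\ \frac{0.06}{21\sqrt q}\ \ge\ \frac1{400\sqrt q}. \qedhere
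\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one.thm}]
Let $f$ be given by Construction~\ref{one.con}, with $a$ as in Lemma~\ref{up.lem}.

\emph{The map is a permutation.}
Consider the permutation that flips $z$ exactly when $a\le|x|\le b$. It agrees with $f$ outside $(\{1\}\times X)\cup(\{0\}\times Y)$, and it maps this set onto $(\{0\}\times X)\cup(\{1\}\times Y)$. By Lemma~\ref{up.lem}, $f$ is also a bijection between these two sets.

\emph{One negation suffices.}
Membership in $X$ and $Y$, and the maps $\up_h$ and $\down$, have polynomial-size circuits. By (F2) there are polynomial-size monotone circuits $\chi_a,\chi_b,P,Q$ with the following behavior. On strings of weight $a$, the bit $\chi_a(x)$ indicates that $x\notin X$. On strings of weight $b$, the bit $\chi_b(x)$ indicates that $x\in Y$. Finally, $P=\up_h$ on $X$ and $Q=\down$ on $Y$. Define the monotone circuits
\begin{align*}
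\alpha(x)&=T_{a+1}(x)\vee(T_a(x)\wedge\chi_a(x)),\\
\beta(x)&=T_{b+1}(x)\vee(T_b(x)\wedge\chi_b(x)),\\
\sigma(z,x)&=(z\wedge\alpha(x))\vee\beta(x),\\
F_0(z,x)&=\big(z\vee T_a(x),\ \ x\vee(z\wedge T_a(x)\wedge P(x))\big),\\
F_1(z,x)&=\big(z\wedge T_{b+1}(x),\ \ x\wedge(z\vee T_{b+1}(x)\vee Q(x))\big).
\end{align*}
The following six cases cover all inputs.
\begin{center}
\begin{tabular}{l|c|l}
input & $\sigma$ & $F_\sigma(z,x)$\\ \hline
$|x|<a$ & $0$ & $(z,x)$\\
$z=0$,\ $a\le|x|\le b$,\ $x\notin Y$ & $0$ & $(1,x)$\\
$z=1$,\ $x\in X$ & $0$ & $(1,\ x\vee\up_h(x))$\\
$z=0$,\ $x\in Y$ & $1$ & $(0,\ x\wedge\down(x))$\\
$z=1$,\ $a\le|x|\le b$,\ $x\notin X$ & $1$ & $(0,x)$\\
$|x|>b$ & $1$ & $(z,x)$
\end{tabular}
\end{center}
By Lemma~\ref{up.lem}, $\up_h(x)\ge x$ on $X$ and $\down(x)\le x$ on $Y$. So the last column equals $f(z,x)$ in every case, and
\[
f=(\sigma\wedge F_1)\vee(\neg\sigma\wedge F_0).
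\]
All output bits share the one gate that computes $\neg\sigma$.

\emph{The map is hard to invert.}
Let $A$ be an adversary, and let $\gamma$ be its success probability conditioned on the event that $z=1$ and $x\in X$. Changing the content of a light block affects neither the weight nor the matching. Hence, under this conditioning, the string $u\in\B^\lambda$ is uniform and independent of the remaining data, namely the locations of the active blocks, the bits $s_i$, and the other blocks.

Fix the remaining data so that $A$ still succeeds with probability at least $\gamma$. Then $f(1,x)$ can be assembled from $h(u)$, and $u$ can be read from $x$. This gives a polynomial-size circuit that inverts $h$ with probability at least $\gamma$, so $\gamma$ is negligible. The overall success probability of $A$ is at most
\[
1-\frac{\mu(X)}2+\gamma\ \le\ 1-\frac1{800\sqrt q}+n^{-\omega(1)}. \qedhere
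\]
\end{proof}

\paragraph{Remark.}
A monotone permutation of $\B^n$ is a rearrangement of the coordinates~\cite{GMOR}, and so it can be inverted on every input. The number of negations in Theorem~\ref{one.thm} is therefore optimal.

\section{The Construction with $O(\log\log n)$ Negations}

Let $\ell$ be a large integer, let $w=\lceil\log(16\ell^2)\rceil\le\ell$, and let $m=\ell2^w\le32\ell^3$. We index the bits of $x\in\B^m$ by pairs $(j,v)\in\mathbb Z_\ell\times\B^w$. A \emph{label} is an element of the group
\[
\Gamma=\{c\in\B^{\mathbb Z_\ell}:\ c_0=c_1=0\}
\]
under $\oplus$. We identify $\Gamma$ with $\B^{\ell-2}$, so that $h$ permutes the labels. Let $c[j]=(c_j,\dots,c_{j+w-1})$ be the window of $c$ that starts at $j$.

\begin{definition}
A label $c$ is \emph{open} in $x$ if $x_{j,c[j]}=1$ for every $j\in\mathbb Z_\ell$. Let $N(x)$ be the number of open labels, and let $K_c$ be the set of strings in which $c$ is the only open label.
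\end{definition}

Up to the restriction $c_0=c_1=0$, open labels are the open cycles of length $\ell$ in the wrapped butterfly graph studied in~\cite{BSW}. For $g\in\Gamma$, let $\tau_g$ be the rearrangement of coordinates given by
\[
(\tau_gx)_{j,v}=x_{j,\,v\oplus g[j]} .
\]
Then $\tau_g\tau_{g'}=\tau_{g\oplus g'}$, and $c$ is open in $\tau_gx$ if and only if $c\oplus g$ is open in $x$. In particular, $\tau_g$ maps $K_c$ bijectively onto $K_{c\oplus g}$.

\begin{construction}\label{many.con}\rm
Define $\phi:\B^m\to\B^m$ by
\[
\phi(x)=
\begin{cases}
\tau_{c\oplus h(c)}\,x & \text{if $x\in K_c$},\\
x & \text{if $N(x)\ne1$}.
\end{cases}
\]
Given $n$ and $2\le t\le\frac12\log n$, set $r=2^{t-1}-1$ and $\ell=\lfloor n^{1/7}\rfloor$, so that $rm\le n$ for large $n$. The function $f$ applies $\phi$ to each of $r$ disjoint $m$-bit parts $x^1,\dots,x^r$ of its input, and copies the remaining bits.
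\end{construction}

\begin{thm}\label{many.thm}
Suppose that one-way permutations exist, and let $t=t(n)$ be an integer with $2\le t\le\frac12\log n$. Then there is a weight-preserving permutation that has polynomial-size circuits with $t$ negations and is $\delta$-one-way for
\[
\delta=1-(7/8)^{2^{t-1}-1}.
\]
In particular, $t=2$ gives a $\frac18$-one-way permutation, and $t=\log\log n+\omega(1)$ gives a strong one-way permutation.
\end{thm}

The proof rests on two lemmas. The first is a variant of the second-moment calculation in~\cite{BSW}.

\begin{lemma}\label{unique.lem}
For a uniform $x\in\B^m$ we have $\Pr[N(x)=1]\ge1/8$.
\end{lemma}

\begin{proof}
All the sets $K_c$ have the same size, and the zero label is open with probability $2^{-\ell}$. Since $|\Gamma|=2^{\ell-2}$,
\[
\Pr[N=1]=\tfrac14\Pr[N=1\mid 0\text{ is open}].
\]
For $c\ne0$, let $\zeta(c)$ be the number of $j$ for which $c[j]=0^w$. Given that $0$ is open, $c$ is open with probability $2^{\zeta(c)-\ell}$. By the union bound, it is enough to show that
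\begin{equation}\label{second.eq}
\sum_{c\in\Gamma\setminus\{0\}}2^{\zeta(c)-\ell}\le\frac12 .
\end{equation}

The labels with $\zeta(c)=0$ contribute at most $|\Gamma|2^{-\ell}=1/4$. For any other $c\ne0$, let $R_1,\dots,R_p$, with $p\ge1$, be its maximal cyclic runs of zeros of length at least $w$. They are disjoint arcs of $\mathbb Z_\ell$, and
\[
\zeta(c)=\sum_{i=1}^p(|R_i|-w+1).
\]
At most $2^{\ell-\sum_i|R_i|}$ labels have a given set of $p$ runs, so together these labels contribute at most $2^{-p(w-1)}$. There are at most $\ell^{2p}/p!$ sets of $p$ arcs. Hence the nonzero labels with $\zeta(c)>0$ contribute at most
\[
\sum_{p\ge1}\frac{(\ell^2\,2^{1-w})^p}{p!}\ \le\ e^{1/8}-1\ <\ \frac14 .
\]
This proves~\eqref{second.eq}.
\end{proof}

\begin{lemma}\label{circuit.lem}
The indicators $G_1$ of $N(x)\ge1$ and $G_2$ of $N(x)\ge2$ have monotone circuits of size $\ell^{O(1)}$. Moreover, if a function $\psi$ on $\Gamma$ has a circuit of size $S$, then some monotone circuit of size $O(S)+\ell^{O(1)}$ outputs $\psi(c)$ on every $x\in K_c$, for every $c$.
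\end{lemma}

\begin{proof}
For $i\in\mathbb Z_\ell$ and $d\in\B$, let $O_{i,d}(x)$ indicate that some open label has $c_i=d$.

Cyclic strings $c$ correspond, by $v_j=c[j]$, to walks $v_0,v_1,\dots,v_\ell=v_0$ in $\B^w$ in which each step deletes the first bit and appends a new one. The bit $c_j$ is the first bit of $v_j$. The conditions $c_0=c_1=0$ and $c_i=d$ therefore forbid a fixed set of pairs $(j,v_j)$. For each of the $2^w$ choices of $v_0$, we must decide whether an allowed walk has $x_{j,v_j}=1$ for all $j$. This is a reachability problem in a layered graph with $O(m)$ edges, and a monotone circuit solves it one layer at a time. Thus $O_{i,d}$ has a monotone circuit of size $\ell^{O(1)}$.

Two distinct labels differ in some position, so
\[
G_1=O_{0,0}
\qquad\text{and}\qquad
G_2=\bigvee_i\,(O_{i,0}\wedge O_{i,1}).
\]
For $x\in K_c$ we have $O_{i,1}(x)=c_i$ and $O_{i,0}(x)=\neg c_i$. The second claim now follows from (F1).
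\end{proof}

\begin{proof}[Proof of Theorem~\ref{many.thm}]
Let $f$ be given by Construction~\ref{many.con}. The map $\phi$ sends $K_c$ bijectively onto $K_{h(c)}$ by rearranging coordinates, and it fixes all strings with $N\ne1$. So $\phi$ and $f$ are weight-preserving permutations.

\emph{The circuit.}
By Lemma~\ref{circuit.lem} there are polynomial-size monotone circuits $E_{j,u}$ that indicate, on $x\in K_c$, whether $(c\oplus h(c))[j]=u$. The monotone circuit $\Phi$ defined by
\[
\Phi(x)_{j,v}=\bigvee_{u\in\B^w}\big(E_{j,u}(x)\wedge x_{j,\,v\oplus u}\big)
\]
agrees with $\phi$ whenever $N(x)=1$. Hence
\[
\phi(x)=\big(G_1(x)\wedge\neg G_2(x)\wedge\Phi(x)\big)\ \vee\ \big((\neg G_1(x)\vee G_2(x))\wedge x\big).
\]
To compute $f$ we only need to negate the $2r$ bits $G_1(x^i)$ and $G_2(x^i)$. By (F3), this takes $\lceil\log(2r+1)\rceil=t$ negations in total.

\emph{Hardness.}
Let $A$ be an adversary, and let $\gamma_i$ be its success probability conditioned on $N(x^i)=1$. Under this conditioning we can write $x^i=\tau_cy$, where $c\in\Gamma$ and $y\in K_0$ are uniform and independent. Then
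\[
\phi(x^i)=\tau_{h(c)}\,y .
\]
Choose $i$ with the largest $\gamma_i$. Fix $y$ and all input bits outside $x^i$ so that $A$ still succeeds with probability at least $\gamma_i$. Now $f(x)$ can be computed from $h(c)$, and $c$ can be computed from $x$ by Lemma~\ref{circuit.lem}. This gives a polynomial-size circuit that inverts $h$ with probability at least $\gamma_i$, so $\max_i\gamma_i$ is negligible.

By Lemma~\ref{unique.lem}, the probability that no part has $N(x^i)=1$ is at most $(7/8)^r$. Hence $A$ succeeds with probability at most
\[
(7/8)^r+\sum_{i=1}^r\gamma_i\ =\ (7/8)^r+n^{-\omega(1)} .
\]
If $t=\log\log n+\omega(1)$, then $r=\omega(\log n)$ and the first term is negligible too.
\end{proof}

The same two lemmas apply to pseudorandom generators.

\begin{corollary}
If one-way functions exist, then for every polynomial $p(n)>n$ there is a pseudorandom generator from $n$ bits to $p(n)$ bits that has polynomial-size circuits with $\log\log n+\omega(1)$ negations. The $\omega(1)$ term may grow arbitrarily slowly.
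\end{corollary}

\begin{proof}
Take $t=\log\log n+\omega(1)$ with $t\le\frac12\log n$, and let $r$ and $\ell$ be as in Construction~\ref{many.con}. One-way functions give pseudorandom generators of every polynomial stretch~\cite{HILL}, so there is such a generator $\psi:\Gamma\to\B^{p(n)}$. Find the first part with $N(x^i)=1$ and output $\psi$ of its open label. If there is no such part, output zeros. By Lemma~\ref{circuit.lem}, this again requires only the negations of the $2r$ bits $G_1(x^i)$ and $G_2(x^i)$. When such a part exists, its label is uniform. So the output is within statistical distance $(7/8)^r=n^{-\omega(1)}$ of the output of $\psi$.
\end{proof}

\section{A Lower Bound}

We now show that the number of negations in Theorem~\ref{many.thm} must grow if the permutation is to be strong. The bound is unconditional and does not depend on the size of the circuit. We find an up-set of noticeable measure on almost all of which the circuit is monotone. There the permutation maps edges of the cube to edges, and we show that on most of this set it acts as one fixed rearrangement of coordinates.

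\begin{thm}\label{lb.thm}
Let $f$ be a permutation of $\B^n$ that is computed by a circuit with $t$ negations, and let $\Delta\ge0$ be an integer such that $\big||f(x)|-|x|\big|\le\Delta$ for all $x$. Put $k=2^t(2\Delta+1)$. Then there is a map $A$, each of whose output bits is a constant or a literal, such that
\[
\Pr_x[A(f(x))=x]\ \ge\ (24n)^{-8^k}.
\]
In particular, if $t$ and $\Delta$ are bounded, then $f$ is not a strong one-way permutation.
\end{thm}

The \emph{components} of a subset of the cube are the connected components of the subgraph that it induces. The next lemma uses (F4) in the manner of Seymour's bound on incomparable families~\cite{Sey}.

\begin{lemma}\label{giant.lem}
Let $V\subseteq U$ be up-sets with $\mu(V)\le\eta$, where $\eta>0$. The union of $V$ with any collection of components of $U\setminus V$ is an up-set. Moreover, the components of $U\setminus V$ other than a largest one have total measure at most $3\sqrt\eta$.
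\end{lemma}

\begin{proof}
If $x\le y$ are both in $U\setminus V$, then so is every point between them. Hence they lie in the same component, which proves the first claim. If $P$ and $Q$ are disjoint unions of components, then (F4) gives
\[
\mu(P)\mu(Q)\le\mu(V\cup P)\,\mu(V\cup Q)\le\mu(V)\le\eta .
\]
Suppose that the second claim fails. If the largest component has measure more than $\sqrt\eta$, let $P$ be that component. Otherwise, add components to $P$ one at a time until $\sqrt\eta<\mu(P)\le2\sqrt\eta$. In both cases the union $Q$ of the other components has measure more than $\sqrt\eta$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lb.thm}]
\emph{Levels.}
We start with the standard decomposition that goes back to Markov~\cite{Mar}. List the negation gates in topological order, and let $\nu(x)\in\B^t$ be the sequence of their inputs. Once the outputs of the first $i-1$ negation gates are fixed, the input of the $i$th is a monotone function of $x$. So $x\le y$ implies that $\nu(x)\le\nu(y)$ lexicographically. If in addition $\nu(x)=\nu(y)$, then $f(x)\le f(y)$.

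In the latter case $\nu$ is constant between $x$ and $y$. Since $f$ is injective, $|f|$ grows by at least one at each step of an increasing path from $x$ to $y$. Hence the pair $(\nu(x),\,|f(x)|-|x|)$ is nondecreasing in $x$ in the lexicographic order. Let $\rho(x)\in\{0,\dots,k-1\}$ be its rank among the $k$ possible pairs. Then $\rho$ is monotone, and
\begin{equation}\label{edge.eq}
x_i=0 \text{ and } \rho(x)=\rho(x+e_i)\quad\Longrightarrow\quad f(x+e_i)=f(x)+e_p\ \text{ for some $p$}.
\end{equation}

Let $U_j=\{x:\rho(x)\ge j\}$, so that $U_0$ is the whole cube and $U_k$ is empty. Define $\eps_0=1$ and $\eps_{j+1}=(\eps_j/(24n))^8$. Let $j\le k-1$ be the largest index with $\mu(U_j)\ge\eps_j$, and put
\[
U=U_j,\qquad V=U_{j+1},\qquad \eps=\eps_j,\qquad \eta=\eps_{j+1}.
\]
Then $\mu(U)\ge\eps$, $\mu(V)\le\eta$, and $\rho$ is constant on $U\setminus V$.

\emph{The image of a direction.}
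Write $x^{i\to d}$ for $x$ with its $i$th bit set to $d$. The sets
\[
A_i=\{x:\ x^{i\to0}\in U\}
\qquad\text{and}\qquad
B_i=\{x\in A_i:\ x^{i\to1}\in V\}
\]
are up-sets, and $\mu(B_i)\le2\eta$. If $x\in A_i\setminus B_i$, then both $x^{i\to0}$ and $x^{i\to1}$ are in $U\setminus V$. By~\eqref{edge.eq}, their images differ in a single coordinate, which we call $\pi_i(x)$.

We claim that $\pi_i$ is constant on each component of $A_i\setminus B_i$. It does not depend on $x_i$. Two neighbors in a direction $i'\ne i$ give a square $y,\ y+e_i,\ y+e_{i'},\ y+e_i+e_{i'}$ inside $U\setminus V$. The images of its first three points are $f(y)$, $f(y)+e_p$ and $f(y)+e_{p'}$, where $p\ne p'$ by injectivity. The image of the fourth point lies above all of these and has weight $|f(y)|+2$, so it is $f(y)+e_p+e_{p'}$. Thus both edges in direction $i$ are mapped to edges in direction $p$, which proves the claim.

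Call $i$ \emph{free} if $\mu(A_i)\ge8\eta^{1/4}$. For free $i$, let $C_i$ be a largest component of $A_i\setminus B_i$, let $\pi(i)$ be the value of $\pi_i$ on $C_i$, and let $W_i=A_i\setminus C_i$. By Lemma~\ref{giant.lem}, $W_i$ is an up-set with
\[
\mu(W_i)\le2\eta+3\sqrt{2\eta}\le7\sqrt\eta .
\]
If $i$ is not free, let $W_i=A_i$. In both cases $\mu(W_i)\le8\eta^{1/4}$.

The map $\pi$ is injective. Indeed, for distinct free $i$ and $i'$, (F4) gives
\[
\mu\big(A_i\cap A_{i'}\cap\{x: x_i=x_{i'}=1\}\big)\ \ge\ 16\sqrt\eta\ >\ \mu(W_i\cup W_{i'}).
\]
So some $x\in C_i\cap C_{i'}$ has $x_i=x_{i'}=1$. The distinct points $x-e_i$ and $x-e_{i'}$ have images $f(x)-e_{\pi(i)}$ and $f(x)-e_{\pi(i')}$, and hence $\pi(i)\ne\pi(i')$.

\emph{The inverter.}
The up-set $V'=U\cap(V\cup W_1\cup\dots\cup W_n)$ has measure at most $\eta'=9n\eta^{1/4}\le1$. By Lemma~\ref{giant.lem}, a largest component $C$ of $U\setminus V'$ satisfies
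\[
\mu(C)\ \ge\ \eps-4\sqrt{\eta'}\ =\ \eps-12\sqrt n\cdot\frac{\eps}{24n}\ \ge\ \frac\eps2 .
\]
If $i$ is not free, then $x_i=1$ on $C$, since a point of $U$ with $x_i=0$ lies in $A_i=W_i$. So every edge inside $C$ has a free direction $i$. Its endpoints lie in $A_i\setminus W_i=C_i$, and therefore $f$ increases by $e_{\pi(i)}$ along it. Since $C$ is connected, the integer vector
\[
f(x)-\sum_{i\text{ free}}x_i\,e_{\pi(i)}
\]
is constant on $C$. As $\pi$ is injective, each free bit $x_i$ equals $f(x)_{\pi(i)}$ plus a constant modulo $2$ on $C$.

This defines a map $A$ of the required form that inverts $f$ on all of $C$. Finally, $\eps=(24n)^{-(8+8^2+\dots+8^j)}$ with $j\le k-1$, so $\mu(C)\ge\eps/2\ge(24n)^{-8^k}$.
\end{proof}

\paragraph{Permutations that change the weight.}
The restriction on the weight is used to bound the number of levels on which~\eqref{edge.eq} holds. It is a real restriction, since Construction~\ref{one.con} changes the weight of its hard inputs by $\Theta(\sqrt n)$. We do not know whether an unrestricted strong one-way permutation can have a constant number of negations.

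\end{document}
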